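\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CPO}{\mathbf{CPO}}
\newcommand{\DCPO}{\mathbf{DCPO}}
\newcommand{\qCPO}{\mathbf{qCPO}}
\newcommand{\WCPO}{\mathbf{WCPO}}
\newcommand{\WDCPO}{\mathbf{WDCPO}}
\newcommand{\WStar}{\mathbf{WStar}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
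\newcommand{\below}{\sqsubseteq}
\newcommand{\down}{{\downarrow}}
\newcommand{\stensor}{\mathbin{\overline\otimes}}
\newcommand{\lift}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Categories of quantum cpos on arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kornell, Lindenhovius and Mislove proved that quantum cpos have the categorical properties needed to model quantum programming languages with recursive types. Their theory is confined to direct sums of matrix algebras. We remove this hypothesis. We define W*-cpos on arbitrary von Neumann algebras and show that they form a complete, cocomplete, symmetric monoidal closed category, into which both cpos and von Neumann algebras embed fully and monoidally. Pointed W*-cpos form an algebraically compact category, which is sound for ECLNL and computationally adequate for LNL-FPC. Its type of qubit streams contains the bidual of the CAR algebra. We also show that two natural strengthenings are false. Quantum cpos embed faithfully, but they embed fully in no order-complete extension of the theory, and the embedding of ordinary domains ceases to be full if sequences are replaced by directed sets.
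\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A model of a higher-order programming language with recursion needs function spaces, least fixpoints and solutions of recursive type equations. Classically, all three are supplied by the category $\CPO$ of $\omega$-complete partial orders (cpos) and Scott continuous maps. In \cite{KLM24}, Kornell, Lindenhovius and Mislove constructed a noncommutative counterpart, the category $\qCPO$ of \emph{quantum cpos}. They proved that it is complete, cocomplete and symmetric monoidal closed, that it contains $\CPO$ as a coreflective monoidal subcategory, and that it carries a lift monad with a $\CPO$-algebraically compact Kleisli category. This leads to their main theorem: quantum cpos give a sound model of the circuit description language ECLNL \cite{LMZ18,LMZ23} and a computationally adequate model of the linear/non-linear fixpoint calculus LNL-FPC \cite{LMZ21}.

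The von Neumann algebra of a quantum cpo is \emph{hereditarily atomic}, that is, a direct sum of matrix algebras. This excludes the quantum integer $B(\ell^2)$, continuous-variable systems, and measurements with continuous outcomes. It matters for qubits too: the recursive type of qubit streams, when solved in quantum cpos, contains no infinite stream (Example~\ref{ex:streams}).

The restriction is built into the proofs of \cite{KLM24}, which treat the monoidal product, the inclusion of $\CPO$ and the lift monad by letting a monotone sequence of finite-dimensional subspaces stabilize. Each of these three constructions needs to be changed in infinite dimensions. An ordinary cpo $S$ can no longer be represented by $\ell^\infty(S)$, the monoidal product is no longer the spatial tensor product (Example~\ref{ex:cantor}), and the literal extension of the definition is not closed under lifting (Example~\ref{ex:naive}). We show that the theorem nevertheless holds for all von Neumann algebras.

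\subsection{Contributions, methodology, and outline of the article}
Let $\kappa$ be an infinite cardinal or $\infty$. Call a von Neumann algebra \emph{$\kappa$-bounded} if its normal representations of dimension less than $\kappa$ separate its points, and let $\WStar_\kappa$ be the category of these algebras and normal unital $*$-homomorphisms, with the spatial tensor product. We define a category $\WCPO_\kappa$ of \emph{W*-cpos} on $\kappa$-bounded algebras. At one end, $\WCPO_{\aleph_0}$ is $\qCPO$. At the other, $\WCPO_\infty$ imposes no restriction on the algebra.

\begin{theoremA}
The following hold for every $\kappa$.
\begin{enumerate}
\item $\WCPO_\kappa$ is complete, cocomplete, symmetric monoidal closed and $\CPO$-enriched.
\item There are fully faithful, strong monoidal functors $\Delta\colon\WStar_\kappa^\op\to\WCPO_\kappa$ and $L\colon\CPO\to\WCPO_\kappa$, and both have right adjoints.
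\item Lifting is a symmetric monoidal monad on $\WCPO_\kappa$. Its Kleisli category $\Kl$ is equivalent to the category of pointed W*-cpos and strict maps, and is complete, cocomplete, symmetric monoidal closed and $\CPO$-algebraically compact.
\item The resulting adjunction between $\CPO$ and $\Kl$ is a computationally adequate model of LNL-FPC. It is a sound model of ECLNL with recursion, for circuits in any small symmetric monoidal subcategory of $\WStar_\kappa^\op$.
\end{enumerate}
\end{theoremA}

The case $\kappa=\aleph_0$ is the theorem of \cite{KLM24}. One would like to add that the larger categories contain $\qCPO$ fully, and that everything holds for directed-complete partial orders (dcpos). For hereditarily atomic algebras, the latter is expected in \cite[Section 8]{KLM24}. We settle both questions.

\begin{theoremB}\leavevmode
\begin{enumerate}
\item For $\kappa>\aleph_0$ there is a faithful, strong monoidal left adjoint $J\colon\qCPO\to\WCPO_\kappa$. It is full on quantum cpos with one-dimensional atoms, but not on those with atoms of dimension at most two. This failure occurs in every $\CPO$-enriched extension of the theory, in the sense of Theorem~\ref{thm:nogo}.
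\item If sequences are replaced by directed sets and $\CPO$ by $\DCPO$, then parts (1)--(3) of Theorem A remain true, with one exception: $L$ is fully faithful if and only if $\kappa=\aleph_0$.
\end{enumerate}
\end{theoremB}

Our method is to treat the representations of an algebra as its elements, and to describe an order by the operators that it allows between them (Section~\ref{sec:prelim}). In Section~\ref{sec:wcpo} we define limits of sequences whose Hilbert spaces are allowed to grow. In Section~\ref{sec:cocomplete} we bound the size of a generated W*-cpo, which yields colimits and, in Section~\ref{sec:monoidal}, the monoidal product. The hardest step is the fullness of $L$ in Section~\ref{sec:inclusion}. The W*-cpo $LS$ contains iterated limits of noncommuting $S$-valued observables, and we must show that these create no new points. We do so by coupling their spectral measures. Section~\ref{sec:lift} treats the lift monad and completes the proof of Theorem A. Section~\ref{sec:sharp} completes the proof of Theorem B.

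\subsection{Related work}
Partial orders on arbitrary von Neumann algebras are due to Weaver \cite{Weaver}. Quantum sets, posets and cpos were developed in the hereditarily atomic case in \cite{Kornell20,KLM22,KLM21,KLM24}. We follow the plan of \cite{KLM24}, and our notion of limit and our description of pointed objects extend theirs. Kornell proved that $\WStar_\infty^\op$ is monoidal closed \cite{Kornell17}, and our internal hom is an ordered version of his. The recovery of an algebra from its representations goes back to \cite{Rieffel,GLR}. The idea of completing a poset inside its Scott closed sets is taken from Zhao and Fan \cite{ZF}.

Arbitrary von Neumann algebras have been used in semantics for first-order recursion \cite{Rennela,Cho}, for inductive types \cite{PPRZ}, and for higher-order programs without recursion \cite{CW}. The models of \cite{JKLMZ,RLWB} combine von Neumann algebras with ordinary dcpos, which carry the higher-order structure. Presheaf models support recursion over any monoidal category of circuits \cite{LMZ18}, and recursive types with measurement \cite{TA}, but their objects are not operator algebras. In the present model every type, including recursive and function types, is an ordered von Neumann algebra.

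\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We fix $\kappa$ and usually omit it from the notation. A Hilbert space is \emph{small} if its dimension is less than $\kappa$. Homomorphisms and representations are normal, unital and $*$-preserving. The zero space and the zero algebra are allowed. Monoidal functors are symmetric, and we suppress the canonical unitaries between iterated tensor products. We use the following consequence of \cite[Theorem IV.5.5]{Takesaki}.
\begin{itemize}
\item[($*$)] Given a separating family of representations of a von Neumann algebra, every representation is a direct sum of copies of subrepresentations of its members.
\end{itemize}

\subsection{W*-posets and their elements}

\begin{definition}[W*-poset]
A \emph{W*-poset} $\X$ is a $\kappa$-bounded von Neumann algebra $M_\X\subseteq B(K)$ with a quantum partial order \cite{Weaver}, that is, a weak* closed subalgebra $V\subseteq B(K)$ such that $V\cap V^*=M_\X'$. An \emph{element} $x$ of $\X$ is a representation of $M_\X$ on a small Hilbert space $H_x$. A \emph{point} is an element on $\CC$. For elements $x,y$ we put
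\[
R(x,y)=\{a\in B(H_x,H_y): w^*av\in V\text{ for all intertwiners }v\colon K\to H_x,\ w\colon K\to H_y\}
\]
and $I(x,y)=R(x,y)\cap R(y,x)^*$.
\end{definition}

By ($*$), each $x$ admits intertwiners $v_j\colon K\to H_x$ with $\sum_jv_jv_j^*=1$. Inserting such sums shows that $I(x,y)$ is the space of intertwiners from $x$ to $y$, and gives the first of the following properties. The others then follow, the last by ($*$).
\begin{itemize}
\item[(P1)] $R(x,y)$ is a weak* closed subspace, $1\in R(x,x)$, and $R(y,z)R(x,y)\subseteq R(x,z)$.
\item[(P2)] If $H_x=H_y$ and $1\in I(x,y)$, then $x=y$.
\item[(P3)] If $v\colon H\to H_x$ is an isometry and $vv^*\in R(x,x)$, then $v\in I(y,x)$ for some $y$ on $H$. We call $y$ a \emph{summand} of $x$.
\item[(P4)] If $H$ is small and $v_j\colon H_{x_j}\to H$ are isometries with $\sum_jv_jv_j^*=1$, then there is an $x$ on $H$ with $v_j\in I(x_j,x)$ for all $j$. We call $x$ a \emph{sum} of the $x_j$.
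\item[(P5)] There is a set $G$, called a \emph{base}, such that every element is a sum of members of $G$.
\end{itemize}
If $x$ and $y$ are sums along $(v_j)$ and $(w_k)$, then (P1) gives the \emph{block criterion}
\begin{equation}\label{eq:block}
a\in R(x,y)\iff w_k^*av_j\in R(x_j,y_k)\text{ for all }j,k.
\end{equation}
A \emph{monotone map} $F\colon\X\to\Y$ assigns to each element $x$ an element $Fx$ on $H_x$, such that $R(x,x')\subseteq R(Fx,Fx')$. It preserves sums and summands. If equality always holds, $F$ is an \emph{order embedding}, and it is then injective by (P2).

The next proposition lets us construct W*-posets by describing their elements.

\begin{proposition}\label{prop:reconstruct}
Every class of objects $x$, with small Hilbert spaces $H_x$ and spaces $R(x,y)$ satisfying (P1)--(P5), can be identified with the elements of a W*-poset. Every monotone map $F\colon\X\to\Y$ has the form $x\mapsto x\circ\phi$ for a unique homomorphism $\phi\colon M_\Y\to M_\X$.
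\end{proposition}
\begin{proof}
Let $G$ be a base and $K=\bigoplus_{g\in G}H_g$. The operators on $K$ whose blocks lie in the spaces $R(g,h)$ form a weak* closed algebra $V$. Put $M=(V\cap V^*)'$. Then $M$ acts on each $H_g$, these representations $\pi_g$ are separating, and by the bicommutant theorem their intertwiner spaces are the $I(g,h)$.

Write $x$ as a sum of elements $g_j\in G$ along $(v_j)$, and put $\pi_x=\sum_jv_j\pi_{g_j}(\cdot)v_j^*$. By \eqref{eq:block}, the intertwiner space from $\pi_x$ to $\pi_y$ is $I(x,y)$, whichever decompositions are used. Hence $x\mapsto\pi_x$ is well defined, and it is injective by (P2). It reaches all small representations by ($*$), (P3) and (P4). The spaces $R$ defined by $V$ agree with the given ones on $G$, hence everywhere by \eqref{eq:block}.

Given $F$, represent $M_\X$ on the direct sum of a base $G$. The operator $\phi(m)=\bigoplus_g(Fg)(m)$ commutes with $M_\X'$, so it lies in $M_\X$. The equation $Fx=x\circ\phi$ holds on $G$, hence for all $x$, and it determines $\phi$.
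\end{proof}

\begin{lemma}\label{lem:base}
Assume (P1)--(P4), and that the elements on each Hilbert space form a set. Then (P5) holds if there is an infinite cardinal $\lambda$ with one of the following properties:
\begin{itemize}
\item[(a)] each nonzero element has a nonzero summand of dimension at most $\lambda$;
\item[(b)] for each $x$ there is a set of at most $\lambda$ operators on $H_x$ such that every projection commuting with them lies in $R(x,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Under (a), Zorn's lemma and (P3) show that the elements on the spaces $\ell^2(\alpha)$, $\alpha\le\lambda$, form a base. To deduce (a) from (b), take a cyclic subspace for the unital $*$-algebra generated by the given operators.
\end{proof}

\section{W*-cpos}\label{sec:wcpo}

In \cite{KLM24}, the limit of a sequence is an element whose upper set is the intersection of the upper sets of the terms. We keep this idea, but let the terms live on growing subspaces. Classically, this amounts to taking suprema of partial functions.

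\subsection{Convergence}
Write $x\below y$ if $H_x$ is a subspace of $H_y$ and the inclusion lies in $R(x,y)$. This is a partial order by (P1) and (P2).

\begin{definition}[W*-cpo]\label{def:wcpo}
An \emph{ascending sequence on} a small Hilbert space $H$ is a sequence $x_1\below x_2\below\cdots$ such that $\bigcup_nH_{x_n}$ is a dense subspace of $H$. An element $x$ on $H$ is its \emph{limit}, written $x_n\nearrow x$, if for every element $y$,
\begin{equation}\label{eq:limit}
R(x,y)=\{a\in B(H,H_y): a|_{H_{x_n}}\in R(x_n,y)\text{ for all }n\}.
\end{equation}
A \emph{W*-cpo} is a W*-poset in which every ascending sequence has a limit. A monotone map is \emph{Scott continuous} if it preserves limits. The resulting category is $\WCPO=\WCPO_\kappa$.
\end{definition}

Let $\kappa=\aleph_0$. In the notation of \cite{KLM24}, an element $x$ on $H$ is then a function $K\colon\mathcal Q\{H\}\to\X$, and $R(x,Y)=(R\circ K)(H,Y)$ for each atom $Y$. An ascending sequence eventually lives on $H$, and \eqref{eq:limit} reads $R\circ K_\infty=\bigwedge_nR\circ K_n$. Thus $\WCPO_{\aleph_0}$ is $\qCPO$.

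\begin{lemma}\label{lem:limit}
Let $x_n\nearrow x$ and $y_n\nearrow y$.
\begin{itemize}
\item[(a)] $x$ is the least upper bound of the $x_n$. In particular, limits are unique.
\item[(b)] If $a\in B(H_x,H_y)$ restricts to an operator in $R(x_n,y_n)$ for each $n$, then $a\in R(x,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), apply \eqref{eq:limit} to $1\in R(x,x)$ and to the inclusion of $H_x$ into the space of an upper bound. For (b), note that $a|_{H_{x_n}}\in R(x_n,y)$ because $y_n\below y$.
\end{proof}

Let $\Delta M$ be the algebra $M$ with the \emph{trivial order} $R=I$, and let $\one=\Delta\CC$.

\begin{lemma}\label{lem:trivial}
$\Delta\colon\WStar^\op\to\WCPO$ is a fully faithful left adjoint of $\Y\mapsto M_\Y$.
\end{lemma}
\begin{proof}
In an ascending sequence of $\Delta M$, each term is a subrepresentation of the later ones. The terms therefore extend to a representation $x$ on $H$, which is normal because a dense set of vectors gives normal functionals. Any homomorphism $M_\Y\to M$ defines a monotone map $F\colon\Delta M\to\Y$, and $Fx_n$ is a subrepresentation of $Fx$. Let $p_n$ project onto $H_{x_n}$. If $a|_{H_{x_n}}\in R(Fx_n,y)$ for all $n$, then $ap_n\in R(Fx,y)$, and so $a\in R(Fx,y)$ by weak* closure. Hence $Fx_n\nearrow Fx$. Taking for $F$ the identity shows that $\Delta M$ is a W*-cpo, and then every $F$ is Scott continuous. Proposition~\ref{prop:reconstruct} gives the rest.
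\end{proof}

In particular, $\WCPO(\one,\X)$ is the set $\pt\X$ of points of $\X$. It is a cpo under $\below$, and its suprema of ascending sequences are limits.

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
$\WCPO$ is complete, and $\one$ is terminal. An element on $H$ of the limit of a diagram $(\X_\alpha)$ is a compatible family $x=(x_\alpha)$ of elements on $H$, with $R(x,y)=\bigcap_\alpha R(x_\alpha,y_\alpha)$. Limits of ascending sequences are computed componentwise.
\end{theorem}
\begin{proof}
(P1) and (P2) are immediate, and sums and summands are formed componentwise. Lemma~\ref{lem:base}(b) applies to the operators $x_\alpha(m)$ with $m\in M_{\X_\alpha}$. The componentwise limits of an ascending sequence are compatible, by Scott continuity and uniqueness of limits. Intersecting \eqref{eq:limit} over $\alpha$ shows that they form a limit. So a map into this W*-cpo is Scott continuous exactly when its components are.
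\end{proof}

\section{Sub-cpos and Cocompleteness}\label{sec:cocomplete}

Colimits are needed for sum types and recursive types. We obtain them, and our other universal constructions, from a bound on the size of a W*-cpo in terms of its generators.

\subsection{Sub-cpos}
A \emph{sub-cpo} of a W*-cpo is a class of elements closed under sums, summands and limits. By Lemma~\ref{lem:base}(a) and Proposition~\ref{prop:reconstruct} it is a W*-cpo, and its inclusion is Scott continuous. A class of elements \emph{generates} the smallest sub-cpo containing it.

\begin{lemma}\label{lem:density}
Let $\Y$ be a W*-cpo generated by $G$.
\begin{itemize}
\item[(a)] $R(y,z)=\{a: aR(g,y)\subseteq R(g,z)\text{ for all }g\in G\}$ for all elements $y,z$.
\item[(b)] Let $F,F'\colon\Y\to\Z$ be monotone, with $F$ Scott continuous. If $Fg\below F'g$ for all $g\in G$, then $Fy\below F'y$ for all $y$.
\end{itemize}
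\end{lemma}
\begin{proof}
(a) Let $R'(y,z)$ be the right-hand side. It contains $R(y,z)$, and $R'(y,z)R(y',y)\subseteq R'(y',z)$. Fix $z$, and consider the class of $y$ with $R'(y,z)=R(y,z)$. It contains $G$. If $y$ is in the class, $v\in I(y',y)$ is an isometry and $a\in R'(y',z)$, then $av^*\in R(y,z)$, so $a=av^*v\in R(y',z)$. If $y$ is a sum or a limit of members $y_j$ of the class, then any $a\in R'(y,z)$ restricts to operators in $R(y_j,z)$, so $a\in R(y,z)$ by \eqref{eq:block} or \eqref{eq:limit}. The class is thus a sub-cpo.

(b) The class of $y$ with $1\in R(Fy,F'y)$ is closed under sums and summands by \eqref{eq:block}. If it contains each $y_n$ and $y_n\nearrow y$, then $Fy_n\below F'y_n\below F'y$, so $Fy\below F'y$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $(H_i)$ be a set-indexed family of small Hilbert spaces. Up to isomorphism, there is only a set of W*-cpos generated by a family of elements $g_i$ on $H_i$.
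\end{lemma}
\begin{proof}
Choose an infinite $\lambda=\lambda^{\aleph_0}$ that bounds the number of indices and all $\dim H_i$. Let $y$ be an element of such a W*-cpo, and let $\xi\in H_y$. We show that $\xi$ lies in a summand of dimension at most $\lambda$.

We build increasing closed subspaces $K_\alpha\subseteq H_y$, for $\alpha<\omega_1$, of dimension at most $\lambda$. Start with $K_0=\CC\xi$, and take closed unions at limit ordinals. Let $p_\alpha$ project onto $K_\alpha$. A normal functional $\omega$ on $B(H_i,H_y)$ with $\omega=\omega(p_\alpha\,\cdot\,)$ is given by a sequence in $H_i$ and a sequence in $K_\alpha$, so there are at most $\lambda$ of them. For each $i$ and each such $\omega$ that does not vanish on $R(g_i,y)$, choose $b\in R(g_i,y)$ with $\omega(b)\ne0$. Let $K_{\alpha+1}$ be the closed span of $K_\alpha$ and the ranges of these operators.

The union $K$ of the $K_\alpha$ is closed and has dimension at most $\lambda$. Let $p$ project onto it, and suppose that $pb\notin R(g_i,y)$ for some $b\in R(g_i,y)$. By Hahn--Banach, some normal $\omega$ vanishes on $R(g_i,y)$ and has $\omega(pb)\neq0$. The functional $\omega(p\,\cdot\,)$ involves only countably many vectors of $K$, so it was treated at some stage. Hence there is $b'\in R(g_i,y)$ with range in $K$ and $\omega(b')=\omega(pb')\ne0$, a contradiction. Thus $p\in R(y,y)$ by Lemma~\ref{lem:density}(a).

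It follows that the elements on the spaces $\ell^2(\alpha)$, $\alpha\le\lambda$, form a base. By Lemma~\ref{lem:density}(a) and (P2), such an element $y$ is determined by $\alpha$ and the subspaces $R(g_i,y)$, and these data determine all the spaces $R(y,z)$. So there is only a set of possibilities for the base with its spaces $R$. These determine the W*-cpo, by the proof of Proposition~\ref{prop:reconstruct}.
\end{proof}

\subsection{Cocompleteness}

\begin{proposition}\label{prop:represent}
Let $\Phi\colon\WCPO\to\Set$ preserve limits, and let $(H_i)$ be a set-indexed family of small Hilbert spaces. Suppose that each $t\in\Phi(\Z)$ comes from a sub-cpo of $\Z$ generated by elements $t_i$ on $H_i$. Then $\Phi$ has a universal element $t\in\Phi(\Z)$, and $\Z$ is generated by the $t_i$.
\end{proposition}
\begin{proof}
The category is complete and locally small, and Lemma~\ref{lem:size} provides a solution set. So Freyd's representability theorem \cite[Theorem V.6.3]{MacLane} applies. By universality, the inclusion of the sub-cpo generated by the $t_i$ has a section, so it is surjective.
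\end{proof}

\begin{theorem}\label{thm:cocomplete}
$\WCPO$ is cocomplete. Each colimit is generated by the ranges of its colimiting maps.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:represent} to the functor of cocones. The $t_i$ are the images of fixed bases of the objects in the diagram.
\end{proof}

\section{Monoidal structure on $\WCPO$}\label{sec:monoidal}

We now construct the objects that interpret function types and pair types. The function space can be written down explicitly, so we start there.

\subsection{Quantum families of Scott continuous maps}
Let $\X$ and $\Y$ be W*-cpos. An element $f$ of $[\X,\Y]$ on a small space $H$ assigns to each element $x$ of $\X$ an element $fx$ of $\Y$ on $H\otimes H_x$, such that $1\otimes R(x,x')\subseteq R(fx,fx')$, and such that $x_n\nearrow x$ implies $fx_n\nearrow fx$. We put
\[
R(f,f')=\{a\in B(H_f,H_{f'}): a\otimes1\in R(fx,f'x)\text{ for all }x\}.
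\]

\begin{proposition}\label{prop:hom}
$[\X,\Y]$ is a W*-cpo, and its limits are computed pointwise.
\end{proposition}
\begin{proof}
(P1) and (P2) are clear. Let $v$ be an isometry with $vv^*\in R(f,f)$, and let $f'x$ be the summand of $fx$ along $v\otimes1$. Then $1\otimes R(x,x')\subseteq R(f'x,f'x')$. If $x_n\nearrow x$, then $f'x_n\nearrow z$ for some $z$. Lemma~\ref{lem:limit}(b), applied to $v\otimes1$ and its adjoint, gives $v\otimes1\in I(z,fx)$. Hence $z=f'x$, which proves (P3). Sums are formed pointwise too, and the same argument applied to each $v_j\otimes1$ proves (P4).

Let $G$ be a base of $\X$. Each $f$ is determined by its values on $G$, and by \eqref{eq:block} the condition defining $R(f,f')$ need only be tested on $G$. So Lemma~\ref{lem:base}(b) applies to the operators $(1\otimes\zeta)^*(fg)(m)(1\otimes\zeta')$ with $g\in G$, $m\in M_\Y$ and $\zeta,\zeta'\in H_g$.

Let $(f_n)$ be ascending on $H$, with $f_n$ on $H_n$, and let $fx$ be the limit of $(f_nx)$. Lemma~\ref{lem:limit}(b) gives $1\otimes R(x,x')\subseteq R(fx,fx')$. Let $x_m\nearrow x$. The condition $a\in R(fx,z)$ is equivalent to
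\[
a|_{H_n\otimes H_{x_m}}\in R(f_nx_m,z)\quad\text{for all }n,m,
\]
and so is the condition that $a|_{H\otimes H_{x_m}}\in R(fx_m,z)$ for all $m$. Hence $fx_m\nearrow fx$, and $f$ is an element of $[\X,\Y]$. Intersecting \eqref{eq:limit} over all $x$ gives $f_n\nearrow f$.
\end{proof}

\subsection{Monoidal product}
A \emph{multimap} $F\colon(\X_1,\dots,\X_n)\to\Z$ assigns to elements $x_1,\dots,x_n$ an element $F(\vec x)$ on $H_{x_1}\otimes\dots\otimes H_{x_n}$. We require that $a_1\otimes\dots\otimes a_n\in R(F(\vec x),F(\vec y))$ whenever $a_i\in R(x_i,y_i)$, and that $F$ preserves limits in each variable. For $n=0$, a multimap is a point. Multimaps form a symmetric multicategory under substitution. By Proposition~\ref{prop:hom}, currying is a natural bijection
\begin{equation}\label{eq:curry}
\mathrm{Mul}(\X_1,\dots,\X_n,\Y;\Z)\cong\mathrm{Mul}(\X_1,\dots,\X_n;[\Y,\Z]).
\end{equation}

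\begin{theorem}\label{thm:monoidal}
There is a universal multimap $(\X,\Y)\to\X\otimes\Y$, written $(x,y)\mapsto x\otimes y$. It makes $\WCPO$ a symmetric monoidal closed, $\CPO$-enriched category with unit $\one$ and internal hom $[-,-]$. The functor $\Delta$ is strong monoidal.
\end{theorem}
\begin{proof}
The functor $\mathrm{Mul}(\X,\Y;-)$ preserves limits by Theorem~\ref{thm:complete}. Fix bases $G$ and $G'$ of $\X$ and $\Y$. Each value of a multimap $F$ is a sum of elements $F(g,g')$, so Proposition~\ref{prop:represent} yields $\X\otimes\Y$. By currying any further variables $\vec\W$ with \eqref{eq:curry}, we see that substitution gives bijections
\[
\mathrm{Mul}(\X\otimes\Y,\vec\W;\Z)\cong\mathrm{Mul}(\X,\Y,\vec\W;\Z),\qquad
\mathrm{Mul}(\one,\vec\W;\Z)\cong\mathrm{Mul}(\vec\W;\Z).
\]
Thus every iterated product represents multimaps on its factors. This gives the associators, unitors and symmetries, and uniqueness gives their coherence (cf.~\cite{Hermida}). Closure is \eqref{eq:curry}.

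A multimap induces a separately Scott continuous, hence Scott continuous, map on points. So $\pt\colon\WCPO\to\CPO$ is lax monoidal, and $\WCPO(\X,\Y)=\pt[\X,\Y]$ defines an enrichment. Its order is pointwise.

Finally, let $F\colon(\Delta M,\Delta N)\to\Z$ be a multimap, and represent $M$ and $N$ on the direct sums of bases. For $m\in M_\Z$, the operator $\phi(m)=\bigoplus_{g,g'}F(g,g')(m)$ commutes with $M'\otimes N'$. So it lies in $M\stensor N$ by the commutation theorem \cite[Theorem IV.5.9]{Takesaki}. Hence $F$ factors uniquely through the tensor product of representations, and $\Delta M\otimes\Delta N\cong\Delta(M\stensor N)$.
\end{proof}

For $\kappa=\aleph_0$ this is the monoidal product of $\qCPO$, since the latter represents the maps that are Scott continuous in each variable \cite[Section 5.2]{KLM24}.

\section{Inclusion of $\CPO$ and $\qCPO$ into $\WCPO$}\label{sec:inclusion}

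A \emph{linear/non-linear model} is a strong monoidal left adjoint from a cartesian closed category to a symmetric monoidal closed category \cite{Benton}. We construct one from $\CPO$ to $\WCPO$ and show that it is fully faithful. We then compare $\qCPO$ with $\WCPO$.

\subsection{Ordinary cpos as W*-cpos}

\begin{proposition}\label{prop:L}
The functor $\pt$ has a strong monoidal left adjoint $L$. Each $LS$ is generated by the range of the unit $\iota\colon S\to\pt LS$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:represent} to $\CPO(S,\pt(-))$. By Lemma~\ref{lem:density}(b), the bijection $\pt[LT,\Z]\cong\CPO(T,\pt\Z)$ is an order isomorphism. Hence
\[
\WCPO(LS\otimes LT,\Z)\cong\CPO(S,\pt[LT,\Z])\cong\CPO(S\times T,\pt\Z),
\]
so the canonical map $L(S\times T)\to LS\otimes LT$ is invertible. Also $L1\cong\one$, since both represent the set of points.
\end{proof}

To compute $LS$, we embed it in a W*-cpo $\Gamma S$ of projection-valued Scott closed sets. An element of $\Gamma S$ on $H$ is an order-reversing map $Q$ from $S$ to the projections on $H$, such that $Q(\sup_ns_n)=\bigwedge_nQ(s_n)$ for ascending sequences. We identify projections with their ranges, and put
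\[
R(Q,Q')=\{a: aQ(s)\subseteq Q'(s)\text{ for all }s\in S\}.
\]
(P1)--(P4) are immediate, and Lemma~\ref{lem:base}(b) applies to the operators $Q(s)$.

Let $(Q_n)$ be ascending on $H$. The elements on $H$ are closed under pointwise meets, so there is a least $Q$ above all the $Q_n$. If $a$ restricts to an operator in $R(Q_n,Q')$ for each $n$, then $s\mapsto a^{-1}(Q'(s))$ is an element above all the $Q_n$, whence $a\in R(Q,Q')$. So $Q_n\nearrow Q$, and $\Gamma S$ is a W*-cpo. Its points are the Scott closed subsets of $S$, that is, the lower sets closed under suprema of ascending sequences.

Identifying $B(\CC,H)$ with $H$, we have $R(\down s,Q)=Q(s)$. Hence $s\mapsto\down s$ is Scott continuous, and it extends to a morphism $e\colon LS\to\Gamma S$.

\begin{lemma}\label{lem:e}
The map $e$ is an order embedding.
\end{lemma}
\begin{proof}
The formula $(Nx)(s)=R(\iota s,x)$ defines a monotone map $N\colon LS\to\Gamma S$, because $\iota$ is Scott continuous. We have $(Nx)(s)\subseteq R(\down s,ex)=(ex)(s)$. Conversely, $e\iota s=\down s\below N\iota s$, so $ex\below Nx$ for all $x$ by Lemma~\ref{lem:density}(b). Thus $e=N$, and Lemma~\ref{lem:density}(a) says that $R(x,y)=R(Nx,Ny)$.
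\end{proof}

\begin{example}\label{ex:cantor}
Let $\kappa>\aleph_0$, and let $S$ be the cpo of finite and infinite binary words. Write $[\sigma]\subseteq2^\NN$ for the cylinder of a finite word $\sigma$, and give $2^\NN$ the fair coin measure. Let $x_n$ be the element on $L^2(2^\NN)$ that is a sum of copies of $\iota\sigma$ on $L^2[\sigma]$, for each $\sigma$ of length $n$. This sequence is ascending. Its limit $x$ satisfies $(ex)(\sigma)=L^2[\sigma]$, and $(ex)(w)=0$ for infinite $w$. By Lemma~\ref{lem:e}, the range of $x$ is $L^\infty(2^\NN)$. So $M_{LS}$ is not $\ell^\infty(S)$.

The diagonal $LS\to LS\otimes LS$ sends $x$ to an element both of whose projections are $x$. No representation of $M_{LS}\stensor M_{LS}$ has this property, because the diagonal of $2^\NN\times2^\NN$ is a null set. So the monoidal product is not spatial in general.
\end{example}

\subsection{Fullness of the inclusion}
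Although $LS$ has many new elements, we show that it has no new points. The idea is that each of its elements is almost surely the closure of a countable set, and that this closure is principal.

We use Strassen's theorem in the following form \cite{Strassen,KKO}. Let $\nu_1,\nu_2,\dots$ be Borel probability measures on a Polish space $X$ with a closed partial order, such that $\nu_n(U)\le\nu_{n+1}(U)$ for every closed upper set $U$. Then some probability measure on $X^\NN$ with marginals $\nu_n$ is concentrated on the ascending sequences. We also use that a Borel map between Polish spaces sends a Borel set of full measure to an analytic, hence measurable, set that has full measure for the image measure.

Write $\overline A$ for the Scott closure of $A\subseteq S$, and let $\mathcal P=\{\emptyset\}\cup\{\down s:s\in S\}$. Let $Q=(Q(s))_{s\in S}$ be any family of commuting projections on $H$, and let $\xi\in H$. For countable $D\subseteq S$, the joint spectral measure $E_D^Q$ on the compact metrizable power set $2^D$ is determined by $E^Q_D\{A:s\in A\}=Q(s)$ for $s\in D$. Put $\nu_D^{Q,\xi}=\langle E^Q_D(\cdot)\xi,\xi\rangle$.

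\begin{definition}[Tame element]
A countable set $C\subseteq S$ \emph{controls} $(Q,\xi)$ if, for every countable $D\supseteq C$,
\[
\overline{A\cap C}=\overline A\in\mathcal P\qquad\text{for $\nu_D^{Q,\xi}$-almost every }A\subseteq D.
\]
An element $Q$ of $\Gamma S$ is \emph{tame} if its values commute, $\bigvee_sQ(s)=1$, and for every vector $\xi$ some countable set controls $(Q,\xi)$.
\end{definition}

Every countable superset of a controlling set is again controlling.

\begin{proposition}\label{prop:tame}
The tame elements form a sub-cpo of $\Gamma S$ that contains each $\down s$.
\end{proposition}
\begin{proof}
The set $\{s\}$ controls $(\down s,\xi)$. A vector in a summand has the same measures as in the whole element. The measures of a vector in a sum are the sums of the measures of its countably many nonzero components. So only limits require an argument.

Let $Q_n\nearrow Q$ on $H$, with each $Q_n$ tame, and let $\xi\in H$ be a unit vector. Clearly $\bigvee_sQ(s)=1$. Extend each $Q_n(s)$ by zero to $H$. This only adds a mass at $\emptyset$ to the measures, so a single countable set $C$ controls all $(Q_n,\xi)$. Put $P(s)=\bigvee_nQ_n(s)$. The projections $P(s)$ commute, being strong limits of commuting projections.

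\emph{Step 1: $C$ controls $(P,\xi)$.} Fix a countable $D\supseteq C$, and put $\nu_n=\nu_D^{Q_n,\xi}$. A clopen upper set $U\subseteq2^D$ is a finite union of sets $\{A:F_k\subseteq A\}$ with $F_k$ finite. The projection
\[
E_D^{Q_n}(U)=\bigvee_k\bigwedge_{s\in F_k}Q_n(s)
\]
increases with $n$, even though $Q_n$ need not commute with $Q_{n+1}$. Every closed upper set is a decreasing intersection of a sequence of clopen upper sets. So Strassen's theorem gives random sets $A_1\subseteq A_2\subseteq\cdots$ with laws $\nu_n$. Their union $A$ has law $\nu_D^{P,\xi}$, because for finite $F\subseteq D$,
\[
\Pr(F\subseteq A)=\lim_n\Big\langle\prod_{s\in F}Q_n(s)\xi,\xi\Big\rangle=\Big\langle\prod_{s\in F}P(s)\xi,\xi\Big\rangle .
\]
Almost surely, $\overline{A_n\cap C}=\overline{A_n}\in\mathcal P$ for all $n$. Then either $A=\emptyset$, or eventually $\overline{A_n}=\down s_n$ for an ascending sequence $(s_n)$. In the second case, $\overline{A\cap C}=\overline A=\down\sup_ns_n$.

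\emph{Step 2: the values of $Q$ lie in the abelian von Neumann algebra $\mathfrak A$ generated by $P$.} Indeed, $Q$ is the least element of $\Gamma S$ on $H$ above $P$. So it is fixed under conjugation by every unitary in $\mathfrak A'$.

\emph{Step 3: an upper bound for $Q$.} Write $E=E_C^P$. Let $z$ be the support of $\xi$ in $\mathfrak A$, so that a projection $p\in\mathfrak A$ satisfies $pz=0$ exactly when $p\xi=0$. For $s\in S$, the set $T_s=\{A\subseteq C:s\in\overline A\}$ need not be measurable. Choose a Borel set $B_s\subseteq T_s$ of maximal $\nu_C^{P,\xi}$-measure. Then
\begin{equation}\label{eq:kernel}
zE(B)\le zE(B_s)\qquad\text{for every Borel set }B\subseteq T_s.
\end{equation}
Put $\hat Q(s)=(1-z)+zE(B_s)$. If $s\below t$, then $B_t\subseteq T_s$. If $(s_n)$ is ascending with supremum $s$, then $\bigcap_nB_{s_n}\subseteq T_s$. So $\hat Q$ is an element of $\Gamma S$ by \eqref{eq:kernel}.

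We claim that $P(s)\le\hat Q(s)$. For $s\in C$, apply \eqref{eq:kernel} to $\{A:s\in A\}$. For $s\notin C$, put $D=C\cup\{s\}$. By Step 1 there is a Borel set $Y\subseteq2^D$ of full measure on which $\overline{A\cap C}=\overline A$. Then $B=\{A\subseteq C:A\cup\{s\}\in Y\}$ is a Borel subset of $T_s$, and
\[
zP(s)=zE_D^P\{A\in Y:s\in A\}\le zE(B)\le zE(B_s).
\]
This proves the claim. By the minimality of $Q$, we obtain $Q(s)\le\hat Q(s)$ for all $s$.

\emph{Step 4: $C$ controls $(Q,\xi)$.} Let $D\supseteq C$ be countable. By Step 2, the families $P|_C$ and $Q|_D$ have a joint law on $2^C\times2^D$ in the state $\xi$. Let $(A,A')$ have this law. Since $P\le Q$, almost surely $A\subseteq A'$. By Step 3, almost surely $A\in B_s$ for all $s\in A'$, so that $A'\subseteq\overline A$. By Step 1, almost surely $\overline A\in\mathcal P$. Hence $\overline{A'\cap C}=\overline{A'}=\overline A\in\mathcal P$ almost surely, and $A'$ has law $\nu_D^{Q,\xi}$.
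\end{proof}

\begin{theorem}\label{thm:full}
The functor $L\colon\CPO\to\WCPO$ is fully faithful.
\end{theorem}
\begin{proof}
We show that the unit $\iota$ is an order isomorphism. It is an order embedding because $e\iota s=\down s$. The preimage under $e$ of the tame elements is a sub-cpo containing the generators, so it is all of $LS$. Let $x$ be a point of $LS$. Then $T=ex$ is a nonempty Scott closed set, controlled by some $C$, and its measure on $2^D$ is concentrated at $T\cap D$. Taking $D=C\cup\{t\}$ for each $t\in T$ shows that $T=\overline{T\cap C}\in\mathcal P$. So $ex=\down s$ for some $s$, and $x=\iota s$ by Lemma~\ref{lem:e}.
\end{proof}

\subsection{Quantum cpos as W*-cpos}
The finite-dimensional elements of a W*-cpo $\Z$ form a quantum cpo $\Z_\fin$. The functor $(-)_\fin$ preserves limits by Theorem~\ref{thm:complete}. It is lax monoidal, since multimaps restrict to multimaps.

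\begin{theorem}\label{thm:J}
The functor $(-)_\fin$ has a strong monoidal left adjoint $J\colon\qCPO\to\WCPO$. The unit is an order embedding, so $J$ is faithful. Up to natural isomorphism, $J$ restricts to $L$ on ordinary cpos and to $\Delta$ on trivially ordered quantum sets.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:represent} applies to $\qCPO(\X,(-)_\fin)$, and $J\X$ is generated by the images of the atoms of $\X$. The last assertion holds because in each case the two objects represent the same functor.

We claim that the restriction map $[J\Y,\Z]_\fin\to[\Y,\Z_\fin]$ is an isomorphism. For finite-dimensional $H$, an element of $[\W,\Z]$ on $H$ is a morphism $\Delta B(H)\to[\W,\Z]$, or equivalently a morphism $\W\to[\Delta B(H),\Z]$. The elements of $[\Delta B(H),\Z]$ on $K$ are those of $\Z$ on $K\otimes H$, so $[\Delta B(H),\Z]_\fin=[\Delta B(H),\Z_\fin]$. Restriction is therefore bijective, by the adjunction. It is an order embedding because, as in Lemma~\ref{lem:density}(b), the elements $y$ with $a\otimes1\in R(fy,f'y)$ form a sub-cpo. This proves the claim, and we obtain
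\[
\WCPO(J\X\otimes J\Y,\Z)\cong\qCPO(\X,[\Y,\Z_\fin])\cong\WCPO(J(\X\otimes\Y),\Z).
\]
As $J\one\cong\one$, the functor $J$ is strong monoidal.

For the unit we imitate $\Gamma S$. An element $\Psi$ of $\Gamma\X$ on $H$ assigns to each element $x$ of $\X$ a closed subspace $\Psi(x)\subseteq B(H_x,H)$. We require that $\Psi(y)R(x,y)\subseteq\Psi(x)$, and that $\Psi(x)=\bigcap_n\Psi(x_n)$ whenever $x_n\nearrow x$ with all $x_n$ on $H_x$. Put $R(\Psi,\Psi')=\{a:a\Psi(x)\subseteq\Psi'(x)\text{ for all }x\}$. Summands are given by $\{b:vb\in\Psi(x)\}$, and sums by $\{b:v_j^*b\in\Psi_j(x)\text{ for all }j\}$. An element is determined by its values at the atoms $X$, and Lemma~\ref{lem:base}(b) applies to the matrix entries of the projections onto $\Psi(X)\subseteq H^{\dim X}$. As for $\Gamma S$, the least element above an ascending sequence is its limit. So $\Gamma\X$ is a W*-cpo.

The map $Yy=R(-,y)$ satisfies $R(Yy,\Psi)=\Psi(y)$. Hence it is a Scott continuous order embedding $\X\to(\Gamma\X)_\fin$. It factors through the unit, which is therefore an order embedding too.
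\end{proof}

\section{The Lift Monad}\label{sec:lift}

Nontermination is modeled by adjoining a least element. An element of the lifted object is a partially defined element of the original one, and this is where the growing subspaces of Definition~\ref{def:wcpo} are needed.

\subsection{The lift monad on $\WCPO$}
Let $\X$ be a W*-poset. A representation of $M_\X\oplus\CC$ on a small space $H$ is the same as an element $x$ of $\X$ on a closed subspace of $H$. We denote it by $\lift xH$, and we put
\begin{equation}\label{eq:lift}
R(\lift xH,\lift yK)=\{a\in B(H,K):aH_x\subseteq H_y\text{ and }a|_{H_x}\in R(x,y)\}.
\end{equation}
These spaces satisfy (P1), and the associated spaces $I$ are the intertwiner spaces of $M_\X\oplus\CC$. So they define a W*-poset $\X_\perp$.

\begin{theorem}\label{thm:lift}
If $\X$ is a W*-cpo, then so is $\X_\perp$. The construction $(-)_\perp$ is a symmetric monoidal monad on $\WCPO$.
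\end{theorem}
\begin{proof}
Let $(\lift{x_n}{H_n})$ be ascending on $H$. By \eqref{eq:lift}, the sequence $(x_n)$ is ascending on the closure of $\bigcup_nH_{x_n}$, so it has a limit $x$. Comparing \eqref{eq:limit} with \eqref{eq:lift} gives $\lift{x_n}{H_n}\nearrow\lift xH$.

We define the action on morphisms, the unit, the multiplication and the double strength by
\begin{gather*}
F_\perp\lift xH=\lift{Fx}H,\qquad \eta x=\lift x{H_x},\qquad \mu\lift{\lift xK}H=\lift xH,\\
k(\lift xH\otimes\lift yK)=\lift{x\otimes y}{H\otimes K}.
\end{gather*}
By \eqref{eq:lift} and the description of limits just given, the first three formulas define Scott continuous maps, and the last defines a multimap. Morphisms out of monoidal products are determined by their values on elements $x_1\otimes\dots\otimes x_n$. On such elements, both sides of each axiom produce the same innermost element inside the same ambient spaces. So the axioms hold.
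\end{proof}

\begin{example}\label{ex:naive}
For $\kappa>\aleph_0$, the theorem would fail if we only required limits of sequences whose terms share one Hilbert space, as in \cite{KLM24}. Let $M_\X=\bigoplus_{n\ge1}M_n(\CC)$. Let $R(\CC^n,\CC^m)$ be spanned by the inclusion for $n\le m$, and let it be zero otherwise. Let $t_k\in M_\X$ have component $|e_1\rangle\langle e_k|$ for $n\ge k$, and $0$ otherwise. By \eqref{eq:block}, every operator in $R(x,y)$ intertwines $x(t_k)$ with $y(t_k)$. The $t_k$ generate $M_\X$, so ascending sequences whose terms share one space are constant.

However, $\CC^1\below\CC^2\below\cdots$ has no upper bound $x$. Otherwise, the adjoint of every intertwiner $\CC^m\to H_x$ would vanish on each $\CC^n$ with $n>m$, whereas the ranges of these intertwiners span $H_x$. So the ascending sequence $\lift{\CC^n}{\ell^2}$, whose terms share one space, has no upper bound in $\X_\perp$.
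\end{example}

\subsection{Pointed W*-cpos and algebraic compactness}
A W*-cpo is \emph{pointed} if it has a point $\perp$ with $R(\perp,y)=B(\CC,H_y)$ for all $y$. For instance, $\X_\perp$ is pointed by $\lift0\CC$, where $0$ is the element on the zero space. A morphism is \emph{strict} if it preserves $\perp$. We write $\WCPO_{\perp!}$ for the resulting category, and $\Kl$ for the Kleisli category of $(-)_\perp$.

\begin{lemma}\label{lem:pointed}
Every pointed W*-cpo is isomorphic to some $\Y_\perp$, and $\X\mapsto\X_\perp$ is a $\CPO$-enriched equivalence $\Kl\to\WCPO_{\perp!}$.
\end{lemma}
\begin{proof}
Let $\Z$ be pointed. Then $R(y,\perp)=I(y,\perp)$ for all $y$. By \eqref{eq:block} and \eqref{eq:limit}, the elements with $R(y,\perp)=0$ form a sub-cpo $\Y$. They are the representations disjoint from $\perp$, so each element of $\Z$ splits uniquely into an element of $\Y$ and a sum of copies of $\perp$. Now \eqref{eq:block} becomes \eqref{eq:lift}, so $\Z\cong\Y_\perp$.

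Each $F\colon\X\to\Y_\perp$ has the strict extension $\mu\circ F_\perp$. Since $\lift xH$ is a sum of $\eta x$ and copies of $\perp$, strict maps and their order are determined by restriction along $\eta$.
\end{proof}

A $\CPO$-category is \emph{$\CPO$-algebraically compact} if every $\CPO$-endofunctor has an initial algebra whose inverse is a final coalgebra. By \cite[Corollary 7.2.4]{Fiore}, it suffices to have $\omega$-colimits and a zero object whose zero morphisms are least in their homsets.

\begin{theorem}\label{thm:Kl}
$\Kl$ is symmetric monoidal closed, complete, cocomplete and $\CPO$-algebraically compact. The left adjoint $\WCPO\to\Kl$ is strict monoidal.
\end{theorem}
\begin{proof}
The monoidal structure and the last assertion hold for any symmetric monoidal monad \cite[Proposition 1.2.2]{Seal}. The W*-cpo $[\X,\Y_\perp]$ is pointed by $x\mapsto\lift0{H_x}$, so it has the form $\{\X,\Y\}_\perp$. Currying gives $\Kl(\Z\otimes\X,\Y)\cong\Kl(\Z,\{\X,\Y\})$. This is natural for Kleisli morphisms in $\Z$, because Kleisli extension pads an element with copies of $\perp$, and padding in $[\X,\Y_\perp]$ is pointwise. So $\Kl$ is closed.

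For the rest we use Lemma~\ref{lem:pointed}. By Theorem~\ref{thm:complete}, the limit in $\WCPO$ of a strict diagram is pointed, and is a limit in $\WCPO_{\perp!}$. Coproducts in $\Kl$ are inherited from $\WCPO$. Let $q\colon\Y\to\Z$ be the coequalizer in $\WCPO$ of two strict maps. The elements $z$ with $R(q(\perp),z)=B(\CC,H_z)$ form a sub-cpo containing the range of $q$. By Theorem~\ref{thm:cocomplete}, $\Z$ is pointed and $q$ is strict, so $q$ is a coequalizer in $\WCPO_{\perp!}$. Finally, $\one$ is a zero object of $\WCPO_{\perp!}$, and its zero morphisms are least.
\end{proof}

\begin{example}[Qubit streams]\label{ex:streams}
Consider the $\CPO$-endofunctor $T\Y=(\Delta M_2(\CC)\otimes\Y)_\perp$ of $\WCPO_{\perp!}$. Its canonical fixpoint is the limit of $\one\leftarrow T\one\leftarrow T^2\one\leftarrow\cdots$, by \cite{SP}.

The elements of $\Delta M_2(\CC)\otimes\Y$ are the pairs $(\rho,y)$ of commuting representations of $M_2(\CC)$ and $M_\Y$, with the spaces $I(\rho,\rho')\cap R(y,y')$. Indeed, up to unitaries, these pairs, spaces and their ascending sequences have the forms $\CC^2\otimes y$, $1\otimes R(y,y')$ and $(\CC^2\otimes y_n)$. So they form a W*-cpo whose morphisms into $\Z$ are the elements of $[\Y,\Z]$ on $\CC^2$, as required.

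By Theorem~\ref{thm:complete}, an element of the fixpoint on $H$ thus consists of closed subspaces $H=D_0\supseteq D_1\supseteq\cdots$ and representations $\rho_n$ of $M_2(\CC)$ on $D_n$ for $n\geq1$. For $m<n$, the representation $\rho_m$ preserves $D_n$ and commutes there with $\rho_n$. This is the same as a representation of $M_{2^n}(\CC)$ on each $D_n\ominus D_{n+1}$, together with a representation of the CAR algebra $\mathrm{CAR}=\bigotimes_{n\ge1}M_2(\CC)$ on $\bigcap_nD_n$. For $\kappa>\aleph_0$, the algebra of the fixpoint is therefore
\[
\bigoplus_{n\ge0}M_{2^n}(\CC)\ \oplus\ \mathrm{CAR}^{**}.
\]
The normal states of the last summand are the states of an infinite sequence of qubits (cf.~\cite{NS}). In $\qCPO$ this summand is absent, since $\mathrm{CAR}$ has no nonzero finite-dimensional representation.
\end{example}

\subsection{A categorical model of ECLNL and LNL-FPC}
We use the following results of Lindenhovius, Mislove and Zamdzhiev, as in \cite[Section 7]{KLM24}. Let $\CPO\to\mathbf L$ be a linear/non-linear model in which $\mathbf L$ has finite coproducts, and let $!$ be its comonad. All this structure is canonically $\CPO$-enriched \cite[Theorem 2]{LMZ23}.
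\begin{itemize}
\item Given a strong monoidal functor from a category of circuits to $\mathbf L$, the model is sound for ECLNL with recursion if each functor $A\otimes{!(-)}$ is algebraically compact \cite[Theorem 7]{LMZ23}.
\item Suppose that $\mathbf L$ has $\omega$-colimits and a zero object whose zero morphisms $\perp$ are least, that the identity of the monoidal unit is not $\perp$, and that $\otimes$ \emph{reflects the order}: for morphisms $f_i,g_i\neq\perp$ out of the unit, $f_1\otimes f_2\below g_1\otimes g_2$ implies $f_i\below g_i$. Then the model is sound and computationally adequate for LNL-FPC. Adequacy means that a closed term of non-linear type terminates if and only if its denotation is not $\perp$ \cite[Definitions 5.13 and 7.1, Theorem 7.10]{LMZ21}.
\end{itemize}

\begin{theorem}\label{thm:model}
The composite $\CPO\to\WCPO\to\Kl$ is a computationally adequate model of LNL-FPC. It is a sound model of ECLNL with recursion over any small symmetric monoidal subcategory of $\WStar^\op$.
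\end{theorem}
\begin{proof}
The composite is a linear/non-linear model with coproducts, by Proposition~\ref{prop:L} and Theorem~\ref{thm:Kl}. The induced hom-object is $\pt(\{\X,\Y\}_\perp)=\pt[\X,\Y_\perp]$, so the induced enrichment is the one used above. Circuits are interpreted through the strong monoidal functor $\Delta$. The identity $\eta\colon\one\to\one_\perp$ of the unit is not $\perp$.

By Theorem~\ref{thm:Kl}, only order reflection remains. A Kleisli morphism $\one\to\X_\perp$ other than $\perp$ is $\eta x$ for a point $x$, and the product of $\eta x$ and $\eta y$ is $\eta(x\otimes y)$. Since $\eta$ is an order embedding, we may suppose that $x\otimes y\below x'\otimes y'$. The unit of $\WCPO$ is terminal, so there are monotone projections from $\X\otimes\Y$ to $\X$ and $\Y$. They give $x\below x'$ and $y\below y'$.
\end{proof}

Theorem A now follows from Lemmas~\ref{lem:trivial} and \ref{lem:pointed}, Proposition~\ref{prop:L}, and Theorems~\ref{thm:complete}, \ref{thm:cocomplete}, \ref{thm:monoidal}, \ref{thm:full}, \ref{thm:lift}, \ref{thm:Kl} and \ref{thm:model}.

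\section{Sharpness}\label{sec:sharp}

Theorem~\ref{thm:full} says that infinite-dimensional sequences add no points to an ordinary cpo. We show that this is false for two-dimensional atoms, and false for directed sets.

\subsection{No extension contains $\qCPO$ fully}
The next theorem does not depend on our definition of a W*-cpo. In it, $\mathbf C$ is any candidate category of domains, $U$ gives the underlying algebra, and $D$ gives the flat domains.

\begin{theorem}\label{thm:nogo}
There is a quantum cpo $\X$, all of whose atoms are two-dimensional, with the following property. Let $\kappa>\aleph_0$, let $\mathbf C$ be a $\CPO$-enriched category, and let $D\colon\WStar_\kappa^\op\to\mathbf C$ have a right adjoint $U$. Let $J'\colon\qCPO\to\mathbf C$ be a functor that is monotone on homsets and naturally isomorphic to $D$ on trivially ordered quantum sets. Then $\mathbf C(J'\one,J'\X)\neq\emptyset$, whereas $\qCPO(\one,\X)=\emptyset$. In particular, $J'$ is not full.
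\end{theorem}
\begin{proof}
Let $\Omega$ be the set of finite subsets of $\NN$. An \emph{edge of level $n$} is a pair $\{A,A\mathbin\triangle\{n\}\}$. The atoms of $\X$ are the spaces $X_d=\ell^2(d)$, one for each edge $d$. Put $R(X_d,X_d)=\CC1$. If $d$ has lower level than $d'$, let $R(X_d,X_{d'})$ be spanned by the operators $|A\rangle\langle A|$ with $A\in d\cap d'$. Let all other components be zero. This is clearly an order. Write $M=M_\X$.

We show that $\X$ is a quantum cpo. Let $p_A\in M$ have component $|A\rangle\langle A|$ at the edges containing $A$, and $0$ elsewhere. By \eqref{eq:block}, every operator in $R(x,y)$ intertwines $x(p_A)$ with $y(p_A)$. Let $x_1\below x_2\below\cdots$ be elements on one finite-dimensional space. Then $x_n(p_A)$ is independent of $n$, and it is nonzero for only finitely many $A$. Every atom occurring in the sequence is an edge between two such vertices, so only finitely many atoms $X$ occur. The decreasing spaces $R(x_n,X)$ stabilize for all of them at some $n_0$. For $n\ge n_0$ we get $1\in R(x_{n_0},x_{n_0})=R(x_n,x_{n_0})$, so $x_n=x_{n_0}$. Thus $\X$ is a quantum cpo. It has no points.

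Put $B=B(\ell^2(\Omega))$. The edges of level $n$ partition $\Omega$, so the sum of their atoms is a homomorphism $k_n\colon M\to B$. Let $\epsilon\colon\Delta M\to\X$ be given by the identity of $M$, and define
\[
c_n\colon DB\xrightarrow{\,Dk_n\,}DM\cong J'\Delta M\xrightarrow{\,J'\epsilon\,}J'\X .
\]
Let $u\in\ell^\infty(\Omega)$ be unitary. Both $\Ad u\circ k_n$ and $k_{n+1}$ take values in the hereditarily atomic algebra $N=\bigoplus_qB(\ell^2(q))$, where $q$ runs over the squares $\{A\mathbin\triangle F:F\subseteq\{n,n+1\}\}$. On each $\ell^2(q)$, the space $R(k_n,k_{n+1})$ consists of the diagonal operators, so it contains $u$. Since $u^*$ intertwines $\Ad u\circ k_n$ with $k_n$, we have $1=uu^*\in R(\Ad u\circ k_n,k_{n+1})$ there. So $\Ad u\circ k_n\below k_{n+1}$ in $\qCPO(\Delta N,\X)$. Applying $J'$ and precomposing with $DB\to DN$ gives
\[
c_n\circ D(\Ad u)\below c_{n+1}.
\]

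Taking $u=1$, we see that $c=\sup_nc_n$ exists. Then $c\circ D(\Ad u)\below c$ for all $u$, and using this for $u^*$ as well gives equality. So the transpose of $c$ is a homomorphism $UJ'\X\to B$ whose range commutes with $\ell^\infty(\Omega)$, and hence lies in $\ell^\infty(\Omega)$. Evaluation at a vertex gives a homomorphism $UJ'\X\to\CC$. Its transpose is a morphism $J'\one\cong D\CC\to J'\X$.
\end{proof}

The theorem applies to $\mathbf C=\WCPO_\kappa$, $D=\Delta$ and $J'=J$. Together with Theorems~\ref{thm:full} and \ref{thm:J}, this proves Theorem B(1).

\subsection{Directed sets}
Define $\WDCPO_\kappa$ as in Definition~\ref{def:wcpo}, with ascending nets in place of sequences.

\begin{theorem}\label{thm:dcpo}
Parts (1)--(3) of Theorem A hold for $\WDCPO_\kappa$ and $\DCPO$, except that $L\colon\DCPO\to\WDCPO_\kappa$ is fully faithful if and only if $\kappa=\aleph_0$.
\end{theorem}
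\begin{proof}
Apart from Proposition~\ref{prop:tame} and its consequence Theorem~\ref{thm:full}, the proofs of these parts use only that the index set of an ascending sequence is directed. They apply to nets as written, with $\Gamma S$ defined by directed suprema. It remains to decide when $\iota$ is an isomorphism.

\emph{Let $\kappa=\aleph_0$.} By Lemma~\ref{lem:e}, it suffices to show that the sums of points $\down s$ form a sub-cpo of $\Gamma S$. Only limits need an argument. Let $(Q_i)$ be an ascending net of such sums, which we may assume to share one space $H$. For each $s$, the net $Q_i(s)$ is eventually equal to some $P(s)$. The $P(s)$ commute. Let $H^1,\dots,H^r$ be their joint eigenspaces, and put $A^j=\{s:P(s)|_{H^j}=1\}$.

We claim that $A^j$ is directed. Let $F_0\subseteq A^j$ be finite. Choose a finite $F\supseteq F_0$ such that the sets $A^l\cap F$ are distinct, and choose $i$ with $Q_i=P$ on $F$. Write $Q_i$ as a sum of points $\down s$ along an orthonormal basis. Each basis vector is a joint eigenvector of $P|_F$, so it lies in some $H^l$. Hence one of them lies in $H^j$. The corresponding $s$ is an upper bound of $F_0$, and $s\in A^j$ because $Q_i(s)\le P(s)$. This proves the claim. The least element of $\Gamma S$ above $P$ is therefore given on $H^j$ by copies of $\down\sup A^j$, as required.

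\emph{Let $\kappa>\aleph_0$.} We construct a dcpo $S$ that is not isomorphic to any $\pt\Y$. Its elements are the finite binary words $\sigma$, with \emph{extent} $[\sigma]$, and the pairs $(w,A)$ with $w\in A\subseteq2^\NN$, with extent $A$. Call $(w,\{w\})$ a \emph{leaf}. Put $s\below t$ if the extent of $s$ contains that of $t$, and moreover $t$ is a leaf, or $t$ is a word, or $s$ and $t$ are pairs with the same first coordinate. This is a partial order. The leaves are maximal, and every element lies below a leaf.

A directed set containing a leaf has a greatest element. If it contains a word but no leaf, then its words form a cofinal chain, whose supremum is a word or a leaf. Otherwise it consists of pairs $(w,A_i)$ with a common $w$, and its supremum is $(w,\bigcap_iA_i)$. So $S$ is a dcpo without a greatest element.

Suppose that $S=\pt\Y$. On $H=L^2(2^\NN)$, form the ascending sequence $(x_n)$ from the words as in Example~\ref{ex:cantor}, and let $x$ be its limit. The closed subspaces $N(s)=R(s,x)$ of $H$ reverse the order and turn directed suprema into intersections. Moreover, $N(\sigma)\supseteq L^2[\sigma]$. If $F\subseteq2^\NN$ is finite and $w\notin F$, then $(w,2^\NN\setminus F)$ lies below every word whose cylinder avoids $F$. Since $F$ is a null set, $N(w,2^\NN\setminus F)=H$. These pairs form a directed set with supremum $(w,\{w\})$. So $N(s)=H$ for each leaf $s$, and hence for each $s\in S$.

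By \eqref{eq:block}, $R(x_n,x)=B(H)$ for all $n$, so $R(x,x)=B(H)$. Any isometry $v\colon\CC\to H$ therefore defines a summand $t$ of $x$, which is a point. For every $s$ we have $R(s,t)\supseteq v^*N(s)=\CC$. So $t$ is a greatest element of $S$, a contradiction.
\end{proof}

\section{Conclusion}
The structure theory of quantum cpos, and the models of ECLNL and LNL-FPC built on it, do not require hereditary atomicity. Once limits are taken along growing subspaces and the monoidal product is completed, they extend to all von Neumann algebras. Ordinary cpos still embed fully. This is special to one-dimensional atoms and to sequences, so in infinite dimensions there is a definite reason to prefer cpos to dcpos.

Our adequacy statement has the same scope as that of \cite{KLM24}: it concerns closed terms of non-linear type in LNL-FPC. We have not addressed adequacy in the presence of circuits, or probabilistic effects.

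\begin{thebibliography}{99}

\bibitem{Benton} P.~N. Benton, \emph{A mixed linear and non-linear logic: proofs, terms and models}, Computer Science Logic, Springer, 1995, 121--135.

\bibitem{Cho} K. Cho, \emph{Semantics for a quantum programming language by operator algebras}, New Generation Comput. \textbf{34} (2016), 25--68.

\bibitem{CW} K. Cho and A. Westerbaan, \emph{Von Neumann algebras form a model for the quantum lambda calculus}, arXiv:1603.02133.

\bibitem{Fiore} M.~P. Fiore, \emph{Axiomatic domain theory in categories of partial maps}, Ph.D. thesis, University of Edinburgh, 1994.

\bibitem{GLR} P. Ghez, R. Lima and J.~E. Roberts, \emph{W*-categories}, Pacific J. Math. \textbf{120} (1985), 79--109.

\bibitem{Hermida} C. Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

\bibitem{JKLMZ} X. Jia, A. Kornell, B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{Semantics for variational quantum programming}, Proc. ACM Program. Lang. \textbf{6} (2022), no. POPL.

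\bibitem{KKO} T. Kamae, U. Krengel and G.~L. O'Brien, \emph{Stochastic inequalities on partially ordered spaces}, Ann. Probab. \textbf{5} (1977), 899--912.

\bibitem{Kornell17} A. Kornell, \emph{Quantum collections}, Int. J. Math. \textbf{28} (2017); arXiv:1202.2994.

\bibitem{Kornell20} A. Kornell, \emph{Quantum sets}, J. Math. Phys. \textbf{61} (2020), 102202.

\bibitem{KLM21} A. Kornell, B. Lindenhovius and M. Mislove, \emph{Quantum CPOs}, arXiv:2109.02196.

\bibitem{KLM22} A. Kornell, B. Lindenhovius and M. Mislove, \emph{A category of quantum posets}, Indag. Math. \textbf{33} (2022), 1137--1171.

\bibitem{KLM24} A. Kornell, B. Lindenhovius and M. Mislove, \emph{Categories of quantum cpos}, arXiv:2406.01816.

\bibitem{LMZ18} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{Enriching a linear/non-linear lambda calculus: a programming language for string diagrams}, LICS 2018; arXiv:1804.09822.

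\bibitem{LMZ21} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{LNL-FPC: the linear/non-linear fixpoint calculus}, Log. Methods Comput. Sci. \textbf{17} (2021), 9:1--9:61.

\bibitem{LMZ23} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{Semantics for a lambda calculus for string diagrams}, Samson Abramsky on Logic and Structure in Computer Science and Beyond, Springer, 2023.

\bibitem{MacLane} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{NS} A. Nies and V. Scholz, \emph{Martin-L\"of random quantum states}, arXiv:1709.08422.

\bibitem{PPRZ} R. P\'echoux, S. Perdrix, M. Rennela and V. Zamdzhiev, \emph{Quantum programming with inductive datatypes: causality and affine type theory}, FoSSaCS 2020, 562--581.

\bibitem{Rennela} M. Rennela, \emph{Towards a quantum domain theory: order-enrichment and fixpoints in W*-algebras}, Electron. Notes Theor. Comput. Sci. \textbf{308} (2014), 289--307.

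\bibitem{RLWB} A. Rice, D. Leichtle, K. Worrall and R.~I. Booth, \emph{Quantum orchestras: a concrete semantics for recursive hybrid programs}, arXiv:2607.09605.

\bibitem{Rieffel} M.~A. Rieffel, \emph{Morita equivalence for C*-algebras and W*-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem{Seal} G.~J. Seal, \emph{Tensors, monads and actions}, Theory Appl. Categ. \textbf{28} (2013), 403--434.

\bibitem{SP} M.~B. Smyth and G.~D. Plotkin, \emph{The category-theoretic solution of recursive domain equations}, SIAM J. Comput. \textbf{11} (1982), 761--783.

\bibitem{Strassen} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{TA} T. Tsukada and K. Asada, \emph{Enriched presheaf model of Quantum FPC}, Proc. ACM Program. Lang. \textbf{8} (2024), no. POPL, 362--392.

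\bibitem{Weaver} N. Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem{ZF} D. Zhao and T. Fan, \emph{Dcpo-completion of posets}, Theoret. Comput. Sci. \textbf{411} (2010), 2167--2173.

\end{thebibliography}

\end{document}
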